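\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\cG}{\overline{\mathcal G}}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathfrak f}
\newcommand{\qq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Process solutions and incomplete germs]{Entropy process solutions and incomplete germs for scalar conservation laws with discontinuous flux}
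\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $u_t+\ff(x,u)_x=0$, where $\ff(x,\cdot)$ equals $f^l$ for $x<0$ and $f^r$ for $x>0$, and $f^l,f^r$ are merely continuous. Within the germ theory of Andreianov, Karlsen and Risebro, we prove global well-posedness for every definite germ, complete or not, once the solution may be unbounded and may carry a Dirac mass on the interface. Uniqueness holds among measure-valued (process) solutions, and the solution is the usual $\G$-entropy solution whenever the latter exists. We also answer the question of these authors on the uniqueness of bounded $\G$-entropy process solutions. The answer is negative for definite germs, and even for maximal ones. It is positive for every germ with maximal closure when the states range over a compact interval. For bell-shaped fluxes this condition is also necessary.
\end{abstract}

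\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model problem and its $L^1$-dissipative solvers}
This paper concerns the Cauchy problem
\begin{equation}\label{CL}
u_t+\ff(x,u)_x=0,\quad u|_{t=0}=u_0,\qquad
\ff(x,z)=f^l(z)\one_{\{x<0\}}+f^r(z)\one_{\{x>0\}}.
\end{equation}
Throughout, $U\subset\R$ is a closed interval, bounded or not, the fluxes $f^l,f^r:U\to\R$ are continuous, and $u_0\in L^\infty(\R;U)$.

On each side of the interface $\{x=0\}$ one imposes the entropy conditions of Kruzhkov \cite{Kr}. On the interface itself, many different conditions lead to $L^1$-contractive semigroups \cite{AMG1,BKT}. Andreianov, Karlsen and Risebro \cite{AKR} encode such a condition in a \emph{germ} $\G$, a set of piecewise constant stationary solutions. With the terminology recalled in Section \ref{s:germs}, their well-posedness theory has three parts.
\begin{itemize}
\item If $\G$ is definite, bounded $\G$-entropy solutions are unique \cite[Theorem 3.11]{AKR}.
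\item They exist if $\G$ is maximal and complete and $f^{l,r}$ are locally Lipschitz \cite[Theorem 6.4]{AKR}.
\item If $\G$ is maximal and a $\G$-entropy solution exists, then it is the only $\G$-entropy process solution \cite[Theorem 3.28]{AKR}.
\end{itemize}
At the end of \cite[Section 3.4]{AKR} they ask whether process solutions are unique for every definite germ.

The theory has since been developed in several directions. Andreianov and Canc\`es \cite{AC} treat fluxes of general shape by means of transmission maps. Forcadel, Imbert and Monneau \cite{FIM} classify the complete maximal germs of coercive Lipschitz fluxes. Cardaliaguet \cite{Ca} shows, for concave fluxes, that contractive scale-invariant semigroups come from such germs. For the vanishing viscosity germ in several dimensions, see Mitrovi\'c \cite{Mi} and Crasta and De Cicco \cite{CD}. All these works deal with bounded solutions. Uniqueness of process solutions is known for particular germs, see for instance \cite{BV}, but we have found no answer to the general question.

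\subsection{Well-posedness for arbitrary definite germs}
If the dual germ $\G^*$ is not complete, some Riemann problems have no $\G$-entropy solution. For particular fluxes this situation has been handled by relaxing the Rankine--Hugoniot condition \cite{AMG2}, or by delta shocks \cite{KN}.

We add to $\G^*$ its pairs at infinity and allow a mass $m(t)\delta_0$ on the interface. While $m\ne0$, the mass acts on both sides as an extreme Dirichlet datum. This rule is borrowed from Bertsch, Smarrazzo, Terracina and Tesei \cite{BSTT}, who use it for measure initial data and a flux independent of $x$. Our main result, Theorem \ref{t:main}, holds for \emph{all continuous fluxes and all definite germs}:
\begin{itemize}
\item every $u_0\in L^\infty(\R;U)$ has exactly one generalized process solution, and it is a function;
\item the map $u_0\mapsto u(t)+m(t)\delta_0$ preserves order and contracts the total variation norm;
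\item this solution is the $\G$-entropy solution whenever one exists, and one always exists if $\G^*$ is complete.
\end{itemize}
Definiteness cannot be weakened (Proposition \ref{p:nec}).

\subsection{Uniqueness of bounded process solutions}
For process solutions exactly as defined in \cite{AKR}, we obtain the following answer to the open problem.
\begin{itemize}
\item Uniqueness holds, with no existence hypothesis, if the closure $\cG$ is maximal and $U$ is compact. Theorem \ref{t:proc} gives a more general condition.
\item It fails for definite germs. For piecewise strictly monotone fluxes on a compact interval and complete $\G^*$, it fails as soon as $\G^*\setminus\cG$ is infinite (Theorem \ref{t:finite}). For bell-shaped fluxes it holds if and only if $\cG$ is maximal (Corollary \ref{c:bell}).
\item For $U=\R$ it can fail even for a maximal germ (Theorem \ref{t:counter}). Thus the existence hypothesis of \cite[Theorem 3.28]{AKR} cannot simply be deleted, and the pairs at infinity are needed.
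\end{itemize}
We do not have a criterion that is necessary and sufficient for all fluxes; see Example \ref{e:wall}.

The uniqueness proofs compare a process solution with itself. This produces a quadratic form in its two Young measure traces, whose sign has to be found. We rearrange the traces monotonically and, for each $p\in(0,1)$, test the germ inequality with the solution of the Riemann problem between their $p$-quantiles. Young measure traces go back to Szepessy \cite{Sz}, and monotone representations of measure-valued solutions to Panov \cite{Pa1}.

\subsection{Outline of the paper}
Section \ref{s:prel} recalls germs and studies process solutions on each side of the interface. Section \ref{s:model} contains the main theorem and the uniqueness proofs. Section \ref{s:ex} is devoted to non-uniqueness. In Section \ref{s:exist} we prove existence by means of a finite volume scheme. Statement numbers in \cite{AKR} refer to the arXiv version.

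\section{Preliminaries}\label{s:prel}

\subsection{States, pairs and germs}\label{s:germs}
Let $\widehat U$ be the closure of $U$ in $[-\infty,+\infty]$. At infinite endpoints we set
\[
f^l(+\infty)=\liminf_{+\infty}f^l,\quad f^r(+\infty)=\limsup_{+\infty}f^r,\quad
f^l(-\infty)=\limsup_{-\infty}f^l,\quad f^r(-\infty)=\liminf_{-\infty}f^r .
\]
Let $U^{l}$ and $U^r$ be the sets of states in $\widehat U$ at which $f^l$, respectively $f^r$, is finite. These conventions are preserved by the reflections $x\mapsto-x$ and $u\mapsto-u$. The words ``by symmetry'' refer to these reflections.

The flux of the entropy $(z-k)^+$ and the Godunov flux are
\[
q_+^{l,r}(z,k)=\one_{\{z>k\}}\bigl(f^{l,r}(z)-f^{l,r}(k)\bigr),\qquad
g^{l,r}(z,k)=\begin{cases}\inf_{[z,k]}f^{l,r},&z\le k,\\ \sup_{[k,z]}f^{l,r},&z\ge k.\end{cases}
\]
We write $\qq_+(x,z,k)$ for $q_+^l$ if $x<0$ and for $q_+^r$ if $x>0$. Note that
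\begin{equation}\label{antisym}
q_+^{l,r}(z,k)-q_+^{l,r}(k,z)=f^{l,r}(z)-f^{l,r}(k).
\end{equation}
For $a,b\in U$ put
\[
L_-(a)=\inf_{z\ge a}f^l(z),\quad L_+(a)=\sup_{z\le a}f^l(z),\quad
R_-(b)=\inf_{z\le b}f^r(z),\quad R_+(b)=\sup_{z\ge b}f^r(z).
\]
The functions $L_\pm$ are nondecreasing and $R_\pm$ are nonincreasing. Each of them is continuous or identically infinite. The intervals
\[
I^l(a)=[L_-(a),L_+(a)]\cap\R,\qquad I^r(b)=[R_-(b),R_+(b)]\cap\R
\]
contain $g^l(a,c)$ for all $c\in U^l$, respectively $g^r(d,b)$ for all $d\in U^r$.

\begin{defi}
A pair $P=(c,d)\in U^l\times U^r$ is \emph{balanced} if $f^l(c)=f^r(d)$. This common value is its \emph{level} $s(P)$. We write $(c,d)\prec(c',d')$ if $c<c'$ and $d>d'$. Two balanced pairs \emph{conflict} if they can be labelled so that $P\prec P'$ and $s(P)>s(P')$. A balanced pair is \emph{reachable} from $(a,b)\in U^2$ if $g^l(a,c)=s(P)=g^r(d,b)$.
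\end{defi}

Inspection of the signs shows that
\begin{equation}\label{noconf}
(c,d)\text{ and }(c',d')\text{ do not conflict}\iff q_+^l(c,c')\ge q_+^r(d,d').
\end{equation}
For real pairs this is the dissipativity inequality of \cite{AKR}. Reachability of a real pair means that the Kruzhkov fan from $a$ to $c$ has nonpositive speeds and the fan from $d$ to $b$ has nonnegative speeds. The notions of \cite[Sections 3.1, 3.4, 4.1]{AKR} therefore read as follows.

A \emph{germ} $\G$ is a set of balanced pairs in $U^2$. It is $L^1D$ if it contains no conflicting pairs, which we always assume. Its \emph{dual} $\G^*$ consists of the balanced pairs in $U^2$ that conflict with no pair of $\G$. The germ is \emph{maximal} if $\G=\G^*$, and \emph{definite} if $\G^*$ is $L^1D$. It is \emph{complete} if from every $(a,b)\in U^2$ some pair of $\G$ is reachable. The \emph{closure} $\cG$ is the smallest topologically closed germ containing $\G$ that is stable under contact shocks. Stability means that a balanced pair in $U^2$ belongs to $\cG$ whenever a pair of $\cG$ of the same level is reachable from it. One has $\cG\subset\G^*=(\cG)^*$ \cite[Proposition 4.4]{AKR}.

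\subsection{Kruzhkov processes and their traces}
We use processes in the sense of \cite{EGH}, and identify two processes that generate the same Young measure.

\begin{defi}\label{d:kp}
Let $\mu:\R_+\times\R\times(0,1)\to U$ be integrable on bounded sets, with $|\ff(x,\mu)|\le K$ for some constant $K$. We call $\mu$ a \emph{Kruzhkov process} with datum $u_0$ if, for all $k\in U$ and $0\le\xi\in\D([0,\infty)\times(\R\setminus\{0\}))$,
\begin{align*}
&\iiint\{\mu\,\xi_t+\ff(x,\mu)\xi_x\}+\int u_0\,\xi(0,x)=0,\\
&\iiint\{(\mu-k)^+\xi_t+\qq_+(x,\mu,k)\xi_x\}+\int(u_0-k)^+\xi(0,x)\ge0 .
\end{align*}
\end{defi}

By \eqref{antisym}, the inequality for $(k-\mu)^+$ with flux $\qq_+(x,k,\mu)$ also holds. Let $J$ be an interval on one side of the interface, and $f$ the flux on that side. Since the entropy fluxes are bounded, for a.e.\ $t$ we have
\[
\int_J\int_0^1(\mu(t)-k)^\pm\le\int_J(u_0-k)^\pm+2(K+|f(k)|)\,t .
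\]
Approximating $u_0$ by step functions, we deduce
\begin{equation}\label{init}
\operatorname*{ess\,lim}_{t\to0}\int_{-R}^R\int_0^1|\mu(t)-u_0|=0\qquad(R>0).
\end{equation}
Taking half-lines for $J$, we also find that for every $T$
\begin{equation}\label{tight}
\bigl\{t<T,\ \mu\notin[\essinf u_0-1,\esssup u_0+1]\bigr\}\ \text{ has finite measure.}
\end{equation}

\begin{lem}\label{l:trace}
Let $\mu$ be a Kruzhkov process and $k\in U^{l,r}$. The functions $\int_0^1f^{l,r}(\mu)\,d\alpha$ and $\int_0^1q^{l,r}_+(\mu,k)\,d\alpha$ have weak-$\star$ traces $\phi^{l,r}(t)$ and $Q^{l,r}(t,k)$ on the corresponding side of $\{x=0\}$. There are probability measures $\nu_t^{l,r}$ on $\{z\in U^{l,r}:|f^{l,r}(z)|\le K\}$ such that
\begin{equation}\label{repr}
\phi^{l,r}(t)=\int f^{l,r}\,d\nu_t^{l,r},\qquad Q^{l,r}(t,k)=\int q_+^{l,r}(z,k)\,d\nu_t^{l,r}(z).
\end{equation}
\end{lem}

\begin{proof}
We treat the right side and omit the superscript. Let $0\le\psi\in\D(0,\infty)$ and $k\in U$. The bounded function $G(x)=\iint\psi\,q_+(\mu,k)\,d\alpha\,dt$ satisfies $G'\le\iint\psi'(\mu-k)^+d\alpha\,dt$, and the right-hand side is integrable up to $x=0$. So $G$ has an essential limit at $0^+$. This gives $Q(t,k)$, and the same argument gives $\phi$. For $k=+\infty$ the trace is $0$, and for $k=-\infty$ it is $\phi-f(-\infty)$. Integrating the inequality for $G'$, we get
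\begin{equation}\label{Gineq}
\iiint_{\{0<x<1\}}\psi\,q_+(\mu,k)\le\int\psi\,Q(t,k)\,dt+\iiint_{\{0<x<1\}}|\psi'|(\mu-k)^+ .
\end{equation}

Let $\Gamma$ be the closure of $\{(z,f(z)):z\in U,\ |f(z)|\le K\}$ in the compact space $\widehat U\times[-K,K]$. Fix $0\le\omega\in\D(0,1)$ with integral $1$, and put $\omega_h=h^{-1}\omega(\cdot/h)$. Along a sequence $h\to0$, the laws of $(\mu,f(\mu))(t,x,\alpha)$ under $\omega_h(x)\,dx\,d\alpha$ converge, weakly-$\star$ in $t$, to probability measures $\nu_t$ on $\Gamma$. The function $\one_{\{z>k\}}(y-f(k))$ is continuous on $\Gamma$ for real $k$, so its $\nu_t$-integral is $Q(t,k)$. The integral of $y$ is $\phi(t)$.

It remains to prove that $y=f(z)$ holds $\nu_t$-a.e.\ also for infinite $z$. Suppose that $\Gamma$ has points with $z=+\infty$. Then there are $k_n\to+\infty$ with $f(k_n)\to\lambda:=\min\{f(+\infty),K+1\}\in\R$. By dominated convergence, \eqref{Gineq} with $k=k_n$ yields
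\[
\int\psi(t)\int_{\{z=+\infty\}}(y-\lambda)\,d\nu_t\,dt\ge0 .
\]
But $y\le\lambda$ on this part of $\Gamma$. So $y=\lambda$ there, $\nu_t$-a.e., and since $y\le K$ this means $y=f(+\infty)$. The case $z=-\infty$ is symmetric. Hence $\nu_t$ can be viewed as a measure in $z$ alone, and \eqref{repr} follows for all $k\in U^r$.
\end{proof}

We use the representatives \eqref{repr}, which are continuous in $k\in U$. By separability, a family of inequalities between the $Q^{l,r}(t,k)$, each valid for a.e.\ $t$, then holds outside a single null set. For two pairs of measures $\nu=(\nu^l,\nu^r)$ and $\hat\nu=(\hat\nu^l,\hat\nu^r)$ we define
\[
B(\nu,\hat\nu)=\iint q_+^l(z,k)\,d\nu^l(z)\,d\hat\nu^l(k)-\iint q_+^r(z,k)\,d\nu^r(z)\,d\hat\nu^r(k).
\]
The next lemma uses doubling of variables in the form given by DiPerna \cite{DP}, with one-sided kernels.

\begin{lem}\label{l:kato}
Let $\mu,\hat\mu$ be Kruzhkov processes with data $u_0,\hat u_0$, whose traces $\nu_t,\hat\nu_t$ are constructed along the same sequence. Put
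\[
E=\int_0^1\!\!\int_0^1(\mu(\alpha)-\hat\mu(\beta))^+d\alpha\,d\beta,\qquad
\Theta=\int_0^1\!\!\int_0^1\qq_+(x,\mu(\alpha),\hat\mu(\beta))\,d\alpha\,d\beta .
\]
Then for all $0\le\xi\in\D([0,\infty)\times\R)$,
\begin{equation}\label{kato}
-\iint\{E\xi_t+\Theta\xi_x\}+\int B(\nu_t,\hat\nu_t)\,\xi(t,0)\,dt\le\int(u_0-\hat u_0)^+\xi(0,x)\,dx .
\end{equation}
If $(u_0-\hat u_0)^+\in L^1(\R)$, then for a.e.\ $T>0$,
\begin{equation}\label{contr}
\int_\R E(T,x)\,dx+\int_0^TB(\nu_t,\hat\nu_t)\,dt\le\int_\R(u_0-\hat u_0)^+dx .
\end{equation}
\end{lem}

\begin{proof}
For $t,x\ge0$, let $E^{\delta,h}$ and $\Theta^{\delta,h}$ be the averages of $(z-k)^+$ and $q_+^r(z,k)$ at
\[
z=\mu(t+\tau,x+y,\alpha),\qquad k=\hat\mu(t+\tau',x+y',\beta),
\]
with respect to the density $\omega_\delta(\tau)\omega_\delta(\tau')\omega_h(y)\omega_h(y')$ and to $\alpha,\beta$. They are smooth up to the boundary of the quadrant. Test the entropy inequality for $(\mu-k)^+$ with the kernels in $(\tau,y)$ and average over $k$. Do the same for $(z-\hat\mu)^+$, and add. This gives $E^{\delta,h}_t+\Theta^{\delta,h}_x\le0$, and hence
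\[
-\iint_{\{x>0\}}\{E^{\delta,h}\xi_t+\Theta^{\delta,h}\xi_x\}\le\int_0^\infty(E^{\delta,h}\xi)(0,x)\,dx+\int_0^\infty(\Theta^{\delta,h}\xi)(t,0)\,dt .
\]

Let $h\to0$ along the chosen sequence, and then $\delta\to0$. The left-hand side converges by continuity of translations, since $q^r_+$ is continuous and its values here are bounded. The initial term converges by \eqref{init}. For the last term, view the measures on $\Gamma$. The bounded function $\one_{\{z>z'\}}(y-y')$ is continuous at every point where $y=f^r(z)$ and $y'=f^r(z')$. By Lemma \ref{l:trace}, all the limit measures are concentrated on such points. So $\Theta^{\delta,h}(t,0)$ tends to the integral of $q^r_+$ against the product of the time-mollified traces. As $\delta\to0$, this tends to $\iint q_+^r\,d\nu^r_t\,d\hat\nu^r_t$ at Lebesgue points $t$. Adding the symmetric inequality for $x<0$ proves \eqref{kato}.

Now use in \eqref{kato} a cut-off $\xi_R(x)$ equal to $1$ on $[-R,R]$, vanishing for $|x|\ge2R$, with $|\xi_R'|\le1/R$. Since $\Theta$ and $B$ are bounded, we first get $E\in L^1((0,T)\times\R)$. On a compact interval of states we have $|q_+^{l,r}(z,k)|\le\eps+C_\eps(z-k)^+$. Together with \eqref{tight}, this shows that $\limsup_{R\to\infty}\int_0^T\!\int|\Theta\xi_R'|\le2T\eps$ for every $\eps>0$. This proves \eqref{contr}.
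\end{proof}

In this language, a \emph{$\G$-entropy process solution} \cite[Definition 3.24, Remark 3.25]{AKR} is a bounded Kruzhkov process such that, for a.e.\ $t$,
\begin{equation}\label{AKRdef}
\phi^l(t)=\phi^r(t),\qquad Q^l(t,c)\ge Q^r(t,d)\quad\text{for all }(c,d)\in\G .
\end{equation}
Indeed, \eqref{AKRdef} is what the weak formulation and the adapted entropy inequalities say on the interface, because $|z-k|=2(z-k)^+-(z-k)$. A \emph{$\G$-entropy solution} is such a process that does not depend on $\alpha$.

We shall use two known facts about $\G$-entropy solutions. First, for a.e.\ $t$ there is $(w^l,w^r)\in\G^*$ such that
\begin{equation}\label{strong}
\phi^{l,r}(t)=f^{l,r}(w^{l,r}),\qquad Q^{l,r}(t,k)=q_+^{l,r}(w^{l,r},k)\quad\text{for all }k.
\end{equation}
This follows from the strong trace theorem \cite[Theorem 1.4]{Pa2} and \cite[Theorem 3.18]{AKR}. Second, if a pair of $\G^*$ is reachable from $(a,b)$, then the two Kruzhkov fans form a $\G$-entropy solution of the Riemann problem with datum $(a,b)$ \cite[Remark 3.9]{AKR}.

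\section{Well-posedness of the model problem}\label{s:model}

\subsection{The extended germ and its basic properties}

\begin{defi}
The \emph{extended germ} $\hG$ is the set of balanced pairs in $U^l\times U^r$ that conflict with no pair of $\G$. A set $\mathcal H$ of balanced pairs is \emph{weakly complete} if some pair of $\mathcal H$ is reachable from every $(a,b)\in U^2$ with $I^l(a)\cap I^r(b)\ne\emptyset$.
\end{defi}

Thus $\hG\cap U^2=\G^*$. If $I^l(a)\cap I^r(b)=\emptyset$, no balanced pair at all is reachable from $(a,b)$. We record an interpolation property:
\begin{equation}\label{interp}
\begin{gathered}
\text{if }(c,d),(c',d')\in\hG\text{ have levels }s\ge s',\text{ then every balanced pair}\\
\text{in }[c,c']\times[d',d]\text{ with level in }[s',s]\text{ belongs to }\hG .
\end{gathered}
\end{equation}
Indeed, let $P$ be such a pair and $P'\in\G$. If $P'\prec P$ and $s(P')>s(P)$, then $P'$ conflicts with $(c',d')$. If $P\prec P'$ and $s(P')<s(P)$, then $P'$ conflicts with $(c,d)$.

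The max--min formula in the next proof is in the spirit of the relaxation of junction conditions by Godunov fluxes in \cite{FIM}.

\begin{prop}\label{p:ext}
Let $\G$ be a definite germ.

\noindent{\rm(i)} No two pairs of $\hG$ conflict.

\noindent{\rm(ii)} There is a continuous function $F:U^2\to\R$, nondecreasing in its first argument and nonincreasing in its second, such that for all $P=(c,d)\in\hG$,
\begin{equation}\label{F}
\min\{g^l(a,c),s(P),g^r(d,b)\}\le F(a,b)\le\max\{g^l(a,c),s(P),g^r(d,b)\}.
\end{equation}

\noindent{\rm(iii)} The set $\hG$ is weakly complete. More precisely, if $J=I^l(a)\cap I^r(b)\neq\emptyset$, then $\hG$ contains a pair reachable from $(a,b)$ whose level is the point of $J$ nearest to $F(a,b)$.
\end{prop}

\begin{proof}
(i) Suppose that $P\prec P'$ in $\hG$ and $s(P)>s(P')$. Choose $s(P)>\sigma_1>\sigma_2>s(P')$. The values of the fluxes at infinity are limits along real sequences. So the intermediate value theorem gives real balanced pairs $P_1,P_2$ of levels $\sigma_1,\sigma_2$ with $P\prec P_1\prec P_2\prec P'$. By \eqref{interp} they belong to $\G^*$. They conflict, which contradicts definiteness.

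(ii) If $\hG=\emptyset$, take $F=0$. Otherwise let $F(a,b)$ be the supremum over $P\in\hG$ of the left-hand side of \eqref{F}. Let $P=(c,d)$ and $P'=(c',d')$ be in $\hG$. If $c\ge c'$, then $g^l(a,c)\le g^l(a,c')$. If $d\le d'$, then $g^r(d,b)\le g^r(d',b)$. Otherwise $P\prec P'$, and $s(P)\le s(P')$ by (i). So the minimum for $P$ never exceeds the maximum for $P'$. This proves \eqref{F} and shows that $F$ is finite. Monotonicity is inherited from $g^{l,r}$. So is continuity, since $|g^l(a,c)-g^l(a',c)|$ is at most the oscillation of $f^l$ between $a$ and $a'$, and similarly for $g^r$.

(iii) Let $\sigma$ be the point of $J$ nearest to $F(a,b)$. Starting from $a$, move to the right if $\sigma\le f^l(a)$ and to the left otherwise. Let $c\in\widehat U$ be the first state met with $f^l(c)=\sigma$. It exists because $\sigma\in I^l(a)$; if it is not real, then $\sigma$ is the value of $f^l$ at the infinite endpoint. Define $d$ likewise from $b$, moving to the left if $\sigma\le f^r(b)$ and to the right otherwise. Then $(c,d)$ is reachable from $(a,b)$.

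Suppose that $P'=(c',d')\in\G$ satisfies $P'\prec(c,d)$ and $s(P')>\sigma$. If $c'\le a$, then $g^l(a,c')\ge s(P')>\sigma$. If $a<c'<c$, then $f^l>\sigma$ on $[a,c']$, and again $g^l(a,c')>\sigma$. In the same way $g^r(d',b)>\sigma$. So $\sigma'=\min\{g^l(a,c'),s(P'),g^r(d',b)\}$ satisfies $\sigma<\sigma'\le F(a,b)$. Moreover $\sigma'\le\min\{L_+(a),R_+(b)\}$, so that $\sigma'\in J$. This contradicts the choice of $\sigma$. The opposite conflict is excluded in the same way by the upper bound in \eqref{F}.
\end{proof}

\begin{rem}
If $U=[z_0,z_1]$, then $\hG=\G^*$. By (iii), the dual of a definite germ is then complete if and only if $f^l(z_1)\le f^r(z_1)$ and $f^l(z_0)\ge f^r(z_0)$.
\end{rem}

\subsection{Generalized solutions and the main theorem}
The \emph{interface mass} of a Kruzhkov process is the Lipschitz function
\[
m(t)=\int_0^t\bigl(\phi^l(\tau)-\phi^r(\tau)\bigr)\,d\tau .
\]
With this definition, $\bigl(\int_0^1\mu\,d\alpha+m\delta_0\bigr)_t+\bigl(\int_0^1\ff(x,\mu)\,d\alpha\bigr)_x=0$ in $\D'(\R_+\times\R)$.

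\begin{defi}\label{d:gen}
A Kruzhkov process is a \emph{generalized $\G$-entropy process solution} if the following hold for a.e.\ $t>0$:
\begin{itemize}
\item[(G$_0$)] if $m(t)=0$, then $Q^l(t,c)\ge Q^r(t,d)$ for all $(c,d)\in\hG$;
\item[(G$_-$)] if $m(t)<0$, then $Q^l(t,c)\ge0\ge Q^r(t,d)$ for all $c\in U^l$, $d\in U^r$;
\item[(G$_+$)] if $m(t)>0$, then $Q^l(t,c)-\phi^l(t)+f^l(c)\ge0\ge Q^r(t,d)-\phi^r(t)+f^r(d)$ for all $c\in U^l$, $d\in U^r$.
\end{itemize}
\end{defi}

By \eqref{antisym}, the quantities in (G$_+$) are the traces of the fluxes of $(c-\mu)^+$ and $(d-\mu)^+$. So (G$_-$) and (G$_+$) are the boundary conditions of \cite{BLN} with the datum $\inf U$, respectively $\sup U$, on both sides. They say that stored mass is released as fast as possible. This is a modelling choice, and we do not claim that it is the vanishing viscosity limit. It plays no role when a $\G$-entropy solution exists.

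\begin{theo}\label{t:main}
Let $f^{l},f^r\in C(U)$ and let $\G$ be a definite germ.

\noindent{\rm(i)} Every $u_0\in L^\infty(\R;U)$ has exactly one generalized $\G$-entropy process solution. It is a function $u(t,x)$, independent of $\alpha$.

\noindent{\rm(ii)} Two such solutions $u,\hat u$, with interface masses $m,\hat m$, satisfy the Kato inequality
\[
-\iint\{(u-\hat u)^+\xi_t+\qq_+(x,u,\hat u)\xi_x\}-\int(m-\hat m)^+\xi_t(t,0)\le\int(u_0-\hat u_0)^+\xi(0,x)
\]
for all $0\le\xi\in\D([0,\infty)\times\R)$. Moreover, for a.e.\ $t>0$,
\[
\int_\R(u-\hat u)^+(t)\,dx+(m(t)-\hat m(t))^+\le\int_\R(u_0-\hat u_0)^+dx .
\]

\noindent{\rm(iii)} A $\G$-entropy solution with datum $u_0$ exists if and only if $u$ is bounded and $m\equiv0$, and it then equals $u$. This happens for every $u_0$ if and only if $\G^*$ is complete.
\end{theo}

The existence claim in (i) is proved in Section \ref{s:exist}, and the rest in Section \ref{s:uniq}.

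\subsection{A rearrangement inequality on the interface}

\begin{lem}\label{l:key}
Let $\mathcal H$ be weakly complete. Let $\nu^{l,r}$ be probability measures on $U^{l,r}$ for which $f^{l,r}$ are essentially bounded. Assume that
\begin{equation}\label{hyp}
\int f^l\,d\nu^l=\int f^r\,d\nu^r,\qquad
\int q_+^l(z,c)\,d\nu^l\ge\int q_+^r(z,d)\,d\nu^r\quad\text{for all }(c,d)\in\mathcal H .
\end{equation}
Then $B(\nu,\nu)\ge0$.
\end{lem}

\begin{proof}
\underline{Step 1}. Suppose that both measures are carried by $U$, and that the relations \eqref{hyp} hold up to an error $\eps\ge0$. We show that $B(\nu,\nu)\ge-3\eps$.

Let $z^{l,r}:(0,1)\to U$ be nonincreasing functions with laws $\nu^{l,r}$, and put
\[
S^{l,r}(p)=\int_0^pf^{l,r}(z^{l,r}(\alpha))\,d\alpha .
\]
On either side,
\[
\iint q_+\,d\nu\,d\nu=\iint_{\{\alpha<\beta\}}\bigl(f(z(\alpha))-f(z(\beta))\bigr)\,d\alpha\,d\beta=2\int_0^1S(p)\,dp-S(1).
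\]
Since $|S^l(1)-S^r(1)|\le\eps$, it suffices to prove that
\begin{equation}\label{quant}
S^l(p)\ge S^r(p)-\eps\qquad(0<p<1).
\end{equation}
Fix $p$, and let $a=z^l(p)$ and $b=z^r(p)$. There are three cases.

If $L_-(a)>R_+(b)$, then $S^l(p)\ge pL_-(a)>pR_+(b)\ge S^r(p)$.

If $L_+(a)<R_-(b)$, then $S^l(1)-S^l(p)\le(1-p)L_+(a)<(1-p)R_-(b)\le S^r(1)-S^r(p)$. This gives \eqref{quant}.

Otherwise $I^l(a)\cap I^r(b)\ne\emptyset$, and some $(c,d)\in\mathcal H$, of level $\sigma$, is reachable from $(a,b)$. We claim that
\[
\bigl(\one_{\{z^l(\alpha)>c\}}-\one_{\{\alpha<p\}}\bigr)\bigl(f^l(z^l(\alpha))-\sigma\bigr)\le0\qquad(0<\alpha<1).
\]
If the first factor is $1$, then $c<z^l(\alpha)\le a$, and $f^l\le\sigma$ on $[c,a]$. If it is $-1$, then $a\le z^l(\alpha)\le c$, and $f^l\ge\sigma$ on $[a,c]$. This proves the claim. On the right side the same argument gives the opposite sign. Integrating in $\alpha$, we obtain
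\[
\int q_+^l(z,c)\,d\nu^l\le S^l(p)-p\sigma,\qquad \int q_+^r(z,d)\,d\nu^r\ge S^r(p)-p\sigma ,
\]
and \eqref{quant} follows from \eqref{hyp}.

\underline{Step 2}. In general, we move the atoms at infinity to real states. An atom of $\nu^l$ at $+\infty$ is moved to a point $z>1/\eps$ such that $|f^l(z)-f^l(+\infty)|\le\eps$ and $f^l\ge f^l(+\infty)-\eps$ on $[z,+\infty]$. The three other possible atoms are treated symmetrically. A direct check gives, for all $c\in U^l$ and $d\in U^r$,
\[
q_+^l(z,c)\ge q_+^l(\pm\infty,c)-2\eps,\qquad q_+^r(z,d)\le q_+^r(\pm\infty,d)+2\eps ,
\]
where $z$ is the new position of the atom concerned. The new measures $\nu_\eps$ satisfy \eqref{hyp} up to $4\eps$, so $B(\nu_\eps,\nu_\eps)\ge-12\eps$. By dominated convergence, $B(\nu_\eps,\nu_\eps)\to B(\nu,\nu)$ as $\eps\to0$.
\end{proof}

\subsection{Uniqueness and comparison}\label{s:uniq}

\begin{proof}[Proof of Theorem \ref{t:main}, except existence]
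Let $\mu,\hat\mu$ be generalized process solutions. All statements below hold for a.e.\ $t$. By \eqref{antisym},
\begin{equation}\label{Bdiff}
B(\nu_t,\hat\nu_t)-B(\hat\nu_t,\nu_t)=m'(t)-\hat m'(t).
\end{equation}
Integrating (G$_-$) for $\mu$ against $\hat\nu_t$, or (G$_+$) for $\hat\mu$ against $\nu_t$, we find
\begin{equation}\label{Bsign}
B(\nu_t,\hat\nu_t)\ge0\qquad\text{if }m(t)<0\text{ or }\hat m(t)>0 .
\end{equation}

\underline{Step 1}. Take $\hat\mu=\mu$. On $\{m\neq0\}$ we have $B(\nu_t,\nu_t)\ge0$ by \eqref{Bsign}. On $\{m=0\}$ we have $m'=0$, that is, $\phi^l=\phi^r$. By (G$_0$) and Proposition \ref{p:ext}(iii), Lemma \ref{l:key} applies with $\mathcal H=\hG$ and gives the same sign. Now \eqref{contr} forces $E=0$, so $\mu$ does not depend on $\alpha$. Going back to \eqref{kato}, where now $E=\Theta=0$, we also get $B(\nu_t,\nu_t)=0$.

\underline{Step 2}. Consider two solutions. On $\{m=\hat m=0\}$, Lemma \ref{l:key} applies to $\frac12(\nu_t+\hat\nu_t)$. By bilinearity and Step 1, it gives $B(\nu_t,\hat\nu_t)+B(\hat\nu_t,\nu_t)\ge0$. The two terms are equal there by \eqref{Bdiff}. Together with \eqref{Bsign}, this shows that $B(\nu_t,\hat\nu_t)\ge0$ on the whole set $\{m\le\hat m\}$. On $\{m>\hat m\}$ we exchange the two solutions and use \eqref{Bdiff}, which gives $B(\nu_t,\hat\nu_t)\ge m'-\hat m'$. Therefore
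\[
B(\nu_t,\hat\nu_t)\ge\frac{d}{dt}(m-\hat m)^+ .
\]
Inserting this in \eqref{kato} and \eqref{contr} proves (ii), and with it uniqueness.

\underline{Step 3}. A $\G$-entropy solution has $m\equiv0$. It satisfies (G$_0$) by \eqref{strong}, \eqref{noconf} and Proposition \ref{p:ext}(i). So it is the generalized solution. Conversely, a bounded generalized solution with $m\equiv0$ satisfies \eqref{AKRdef}.

If $\G^*$ is complete, the constant data $\essinf u_0$ and $\esssup u_0$ have $\G$-entropy solutions, being Riemann data. Comparison with them by (ii) shows that $u$ is bounded and $m\equiv0$. The converse is \cite[Proposition 3.23]{AKR}.
\end{proof}

The same lemma gives the positive part of the answer to the open problem.

\begin{theo}\label{t:proc}
Let $\G$ be an $L^1D$ germ whose closure is weakly complete. Then each $u_0$ has at most one $\G$-entropy process solution, and it does not depend on $\alpha$. The hypothesis holds if $\cG$ is complete. It also holds if $\cG$ is maximal and $U^l=U^r=U$; in particular, if $\cG$ is maximal and $U$ is compact.
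\end{theo}

\begin{proof}
Fix $t$ such that \eqref{AKRdef} holds. The set of balanced pairs in $U^2$ with $Q^l(t,c)\ge Q^r(t,d)$ is topologically closed. It is also stable under contact shocks. Indeed, if $(c,d)$ is reachable from a balanced pair $(c',d')$ of the same level, then
\[
q^l_+(z,c')\ge q^l_+(z,c),\qquad q_+^r(z,d)\ge q_+^r(z,d')\qquad\text{for all }z .
\]
So this set contains $\cG$, and Lemma \ref{l:key} gives $B(\nu_t,\nu_t)\ge0$. By \eqref{contr}, the solution does not depend on $\alpha$. Given two solutions, the process equal to the first for $\alpha<\frac12$ and to the second for $\alpha>\frac12$ is again a solution. Hence they coincide.

Finally, if $\cG$ is maximal and $U^l=U^r=U$, then $\G$ is definite and $\cG=\G^*=\hG$. So Proposition \ref{p:ext}(iii) applies.
\end{proof}

\section{Examples and sharpness of the uniqueness conditions}\label{s:ex}

\subsection{Two necessary conditions}

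\begin{prop}\label{p:nec}
Let $\G$ be an $L^1D$ germ.

\noindent{\rm(i)} If $\G$ is not definite, some Riemann datum has infinitely many $\G$-entropy solutions.

\noindent{\rm(ii)} Let $(c,d)\in\G^*$, with $d$ interior to an interval on which $f^r$ is strictly increasing. If $d$ is not a limit of second coordinates of pairs of $\G$, then the Riemann datum $(c,d)$ has infinitely many $\G$-entropy process solutions. The symmetric statement holds for $c$, with $f^l$ strictly decreasing.
\end{prop}

\begin{proof}
(i) Let $(c,d)\prec(c',d')$ be pairs of $\G^*$ with levels $s>s'$. For $\sigma\in(s',s)$, let $c_\sigma$ be the largest root of $f^l=\sigma$ in $(c,c')$, and $d_\sigma$ the smallest root of $f^r=\sigma$ in $(d',d)$. The pair $(c_\sigma,d_\sigma)$ is reachable from $(c',d')$, and it lies in $\G^*$ by \eqref{interp}. The corresponding solutions have different interface fluxes.

(ii) Choose $d_1<d<d_2$ such that $f^r$ increases strictly on $[d_1,d_2]$ and no pair of $\G$ has its second coordinate there. Let $\theta\in(0,1)$ satisfy $\theta f^r(d_1)+(1-\theta)f^r(d_2)=f^r(d)$. The Kruzhkov fan $v_i$ from $d_i$ to $d$ has nonnegative speeds and has trace $d_i$ at $x=0^+$. Put $\mu=c$ for $x<0$. For $x>0$, put $\mu=v_1$ if $\alpha<\theta$ and $\mu=v_2$ otherwise. Then $\phi^l=\phi^r$. For $(c',d')\in\G$ we have $d'\notin[d_1,d_2]$, so that
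\[
Q^r(t,d')=q_+^r(d,d')\le q_+^l(c,c')=Q^l(t,c').
\]
Thus \eqref{AKRdef} holds. Different choices of $d_1,d_2$ give different solutions.
\end{proof}

\subsection{Piecewise monotone fluxes}

\begin{theo}\label{t:finite}
Let $U$ be compact and divided into finitely many intervals on which $f^l$ and $f^r$ are strictly monotone. Let $\G$ be definite and $\G^*$ complete. If $\G^*\setminus\cG$ is empty, $\G$-entropy process solutions are unique for all data. If it is infinite, uniqueness fails for some Riemann datum.
\end{theo}

\begin{proof}
The first claim is Theorem \ref{t:proc}. For the second, assume uniqueness for all Riemann data.

Discard the values of $f^{l,r}$ at the division points, including the endpoints of $U$. At the remaining levels, each balanced pair $(c,d)$ has a type $(\pm,\pm)$, given by the direction of monotonicity of $f^l$ at $c$ and of $f^r$ at $d$. Two distinct pairs of type $(-,+)$ on the same two intervals conflict. So $\G^*$ contains finitely many pairs of this type. Discard their levels too, and call the other levels regular. Only finitely many levels have been discarded, and each carries finitely many pairs. It is therefore enough to show that every $(c,d)\in\G^*$ of regular level $\sigma$ lies in $\cG$.

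Let the type be $(+,+)$. By Proposition \ref{p:nec}(ii) and compactness, $\cG$ contains a pair $(c',d)$, which must also have type $(+,+)$. If $c'\ne c$, then $f^l$ crosses the level $\sigma$ downwards at some $c''$ between $c$ and $c'$. By \eqref{interp}, the pair $(c'',d)$ of type $(-,+)$ lies in $\G^*$, which is excluded. So $(c,d)\in\cG$. The type $(-,-)$ is symmetric.

Let the type be $(+,-)$, and let $a_n\downarrow c$, so that $(a_n,d)$ is not balanced. Let $(c_n,d_n)\in\G^*$ be the pair reachable from $(a_n,d)$ given by Proposition \ref{p:ext}(iii). Its level tends to $F(c,d)=\sigma$, so it is regular for large $n$. Either $c_n\ne a_n$, and then reachability forces $f^l$ to decrease at $c_n$; or $d_n\ne d$, and then $f^r$ increases at $d_n$. Hence $(c_n,d_n)$ has type $(-,-)$ or $(+,+)$, and it lies in $\cG$. A limit point of these pairs lies in $\cG$, has level $\sigma$, and is reachable from $(c,d)$. So $(c,d)\in\cG$.
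\end{proof}

\begin{cor}\label{c:bell}
Let $U=[0,1]$. Suppose that each of $f^l,f^r$ vanishes at $0$ and $1$, increases strictly up to its maximum, and then decreases strictly. For an $L^1D$ germ $\G$, the $\G$-entropy process solutions are unique for all data if and only if $\cG$ is maximal.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{t:proc}. Assume uniqueness. Then $\G$ is definite by Proposition \ref{p:nec}(i). The dual $\G^*$ is complete by Proposition \ref{p:ext}(iii), since $0\in I^l(a)\cap I^r(b)$ for all $a,b$. By Theorem \ref{t:finite}, $\G^*\setminus\cG$ is finite.

Let $s_{\max}=\min\{\max f^l,\max f^r\}$. For $\sigma\in[0,s_{\max}]$, let $c_\sigma^-\le c_\sigma^+$ and $d_\sigma^-\le d_\sigma^+$ be the roots of $f^l=\sigma$ and $f^r=\sigma$. The only conflicts are between a pair $(c_\sigma^+,d_\sigma^-)$ and the pairs of higher level, all of which conflict with it. So for some $\bar s$ the maximal germ $\G^*$ consists of $P=(c^+_{\bar s},d^-_{\bar s})$ and of the three curves
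\[
(c^-_\sigma,d^-_\sigma),\quad(c^+_\sigma,d^+_\sigma),\quad(c^-_\sigma,d^+_\sigma),\qquad0\le\sigma\le\bar s .
\]
If $\bar s=s_{\max}$, then $P$ lies on one of the curves. If $\bar s<s_{\max}$, then $P\in\G$, because some pair of $\G$ must conflict with the pairs of higher level. If $\bar s>0$, the closed set $\cG$ omits only finitely many points of the curves, so it contains them. If $\bar s=0$, the curves reduce to three points from which $P=(1,0)$ is reachable, so again $\cG$ contains them. Thus $\cG=\G^*$.
\end{proof}

In particular, the singleton germ $\{(A,B)\}$ of a connection \cite{AMG1,BKT} with positive level is definite \cite[Section 4.8]{AKR}, but its process solutions are not unique. This already answers the open problem in the negative. When $\G^*\setminus\cG$ is finite and nonempty, both behaviours occur.

\begin{example}\label{e:wall}
Let $U=[0,1]$ and $f^l(z)=-f^r(z)=\sin2\pi z$. The germ $\G_1=\{(0,1),(1,0)\}$ conflicts with every pair of nonzero level. So it is definite, with the complete dual $\{0,\frac12,1\}^2$. Uniqueness fails for $\G_1$, by Proposition \ref{p:nec}(ii) at $(\frac12,\frac12)$.

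The germ $\G_2=\{0,\frac12,1\}^2\setminus\{(\frac12,\frac12)\}$ is closed and has the same dual. Its pairs $(\frac12,1)$ and $(1,\frac12)$ give $Q^l(t,\frac12)\ge0\ge Q^r(t,\frac12)$, which is the missing inequality. So uniqueness holds for $\G_2$, although $\overline{\G_2}$ is not maximal.
\end{example}

\subsection{A maximal germ without uniqueness}

\begin{theo}\label{t:counter}
Let $U=\R$ and
\[
f^l(z)=-\tanh z,\qquad
f^r(z)=\begin{cases}z+20,&z\le-10,\\-z,&|z|\le10,\\z-20,&z\ge10.\end{cases}
\]
The germ $\G=\{(c,\tanh c):c\in\R\}$ is maximal $L^1D$, and some bounded datum has infinitely many $\G$-entropy process solutions.
\end{theo}

\begin{proof}
No two pairs of $\G$ are related by $\prec$, so $\G$ is $L^1D$. The other real balanced pairs are $(c,\pm20-\tanh c)$. They conflict with $(c',\tanh c')$ for $c'>c$ (upper sign) or for $c'<c$ (lower sign). Hence $\G$ is maximal.

\underline{Step 1}. We construct a family of solutions in $\{x>0\}$. Let $n,\bar n$ be $9$-Lipschitz functions that vanish on $(-\infty,0]$ and are piecewise affine locally in $(0,\infty)$. For $t,x>0$, let $N(t,x)$ be the point of
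\[
[\,n(t-x)-20x,\ n(t-x)+20x\,]
\]
nearest to $\bar n(t+x)$, and put $v=-N_x$. There are three regimes:
\[
v=-\bar n'(t+x)\in[-9,9],\qquad v=n'(t-x)-20\le-11,\qquad v=n'(t-x)+20\ge11 .
\]
In each of them $N_t=f^r(v)$, so $v$ is a weak solution. The first regime holds for $x>0.9\,t$. Thus $v$ has the datum $-\bar n'$, and it is piecewise constant locally in the open quadrant.

Jumps within one regime are contact discontinuities on an affine piece of $f^r$. The functions $n(t-x)\pm20x-\bar n(t+x)$ are strictly increasing, respectively decreasing, in $x$. So, as $x$ increases, the regime can change only from the second or third to the first. Such a jump goes upwards within $(-\infty,10]$, where $f^r$ is concave, or downwards within $[-10,\infty)$, where $f^r$ is convex. All jumps therefore satisfy the chord condition, and $v$ is a Kruzhkov solution. Its trace at $x=0^+$ is $n'(t)-20$ where $n<\bar n$, and $n'(t)+20$ where $n>\bar n$. In both cases the flux is $n'(t)$.

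\underline{Step 2}. Let $t_j=(21/20)^j$ for $j\in\mathbb Z$, and let $\chi=(-1)^j$ on $(t_j,t_{j+1})$. For $t>0$ put
\[
X(t)=\int_0^t\chi,\qquad\zeta(t)=\chi(t)\operatorname{dist}\bigl(t,\{t_j\}_{j\in\mathbb Z}\bigr).
\]
Then $|X(t)|\le t/20$, as for an alternating series, and $|\zeta(t)|\le t/40$. For $\kappa\in(\frac58,1]$ define
\[
\bar n=8X+\zeta,\qquad n_0=8X,\qquad n_\pm=\pm\kappa t-4X .
\]
Since $|12X+\zeta|\le\frac58t$, we have $n_-<\bar n<n_+$. Moreover $n_0>\bar n$ exactly where $\chi=-1$.

Let $v_0,v_+,v_-$ be the corresponding solutions from Step 1. Define $\mu=0$ for $x<0$. For $x>0$, let $\mu$ equal each of $v_0,v_+,v_-$ on one third of the values of $\alpha$. This is a bounded Kruzhkov process, and its datum does not depend on $\kappa$. Also $\phi^r=\frac13(n_0+n_++n_-)'=0=\phi^l$.

The traces above $11$ are those of $v_+$ alone where $\chi=1$, and those of $v_+$ and $v_0$ where $\chi=-1$. In both cases their fluxes add up to $\kappa-4\le-3$. Hence, for $d=\tanh c\in(-1,1)$ and with $p\in\{\frac13,\frac23\}$,
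\[
Q^r(t,d)=\tfrac13(\kappa-4)+pd\le-1+pd\le\min\{0,d\}=Q^l(t,c).
\]
So \eqref{AKRdef} holds. Different values of $\kappa$ give different traces, and thus different solutions.
\end{proof}

These processes are not generalized solutions. The pair $(+\infty,19)$ belongs to $\hG$, and where $\chi=-1$ we have $Q^r(t,19)=\frac13(\kappa+5)>0=Q^l(t,+\infty)$.

\section{Existence and convergence results}\label{s:exist}

Let $\G$ be definite, and let $F$ be given by Proposition \ref{p:ext}. We use an implicit Godunov scheme, which needs no CFL condition and hence no Lipschitz bound on the fluxes.

\subsection{A finite volume scheme with an interface mass}
For $a,b\in U$ and $y\in\R$, let $\rho$ be the point of the interval $I^l(a)-I^r(b)$ nearest to $-y$. Let $\Phi^l(a,b,y)$ be the point of $I^l(a)\cap(I^r(b)+\rho)$ nearest to $F(a,b)+\rho/2$, and put $\Phi^r=\Phi^l-\rho$. Equivalently, $\Phi^r$ is the point of $(I^l(a)-\rho)\cap I^r(b)$ nearest to $F(a,b)-\rho/2$. These functions are continuous, and they satisfy:
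\begin{itemize}
\item[($\Phi$1)] $\Phi^l\in I^l(a)$ and $\Phi^r\in I^r(b)$;
\item[($\Phi$2)] $(\Phi^l,\Phi^r)=(L_-(a),R_+(b))$ if $y+\rho>0$, and $(\Phi^l,\Phi^r)=(L_+(a),R_-(b))$ if $y+\rho<0$;
\item[($\Phi$3)] $\max\{\Phi^l,\Phi^r\}\ge\min\{F(a,b),L_+(a),R_+(b)\}$ and\\ $\min\{\Phi^l,\Phi^r\}\le\max\{F(a,b),L_-(a),R_-(b)\}$.
\end{itemize}
For ($\Phi$2), note that $\rho\neq-y$ only when $\rho$ is an endpoint of $I^l(a)-I^r(b)$. For ($\Phi$3) with $\rho\ge0$, the definition bounds $\Phi^l$ from below and $\Phi^r$ from above as stated. For $\rho\le0$ the roles are exchanged.

Let $h=1/M$ with $M\in\mathbb N$. Divide $(-M,M)$ into cells of length $h$, numbered $j=\pm1,\pm2,\dots$ from the interface. Outside $(-M,M)$ the state is frozen at $\essinf u_0$. Let $u_j^0$ be the cell averages of $u_0$, and let $m^0=0$. For $n\ge1$ we require
\begin{equation}\label{scheme}
u_j^n=u_j^{n-1}-(\phi^n_{j+}-\phi^n_{j-}),\qquad m^n=m^{n-1}+h(\phi^{l,n}-\phi^{r,n}).
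\end{equation}
Here $\phi_{j+}^n$ and $\phi^n_{j-}$ are the fluxes at the right and left edges of cell $j$. At every edge other than $x=0$, the flux is $g^{l}$ or $g^r$ of the two adjacent states at step $n$. At $x=0$ the cells $-1$ and $1$ use, respectively,
\[
\phi^{l,n}=\Phi^l(u^n_{-1},u^n_1,m^{n-1}/h),\qquad\phi^{r,n}=\Phi^r(u^n_{-1},u^n_1,m^{n-1}/h).
\]
In ($\Phi$2) we then have $y+\rho=m^n/h$. We also define fluxes for $n=0$ by these formulas, with $y=0$. They are bounded by a constant $K$ that depends on the range of $u_0$ but not on $h$.

\begin{lem}\label{l:scheme}
The scheme has a solution with $u_j^n\in U$ and with all fluxes in $[-K,K]$.
\end{lem}

\begin{proof}
Assume that step $n-1$ has been constructed. For a vector $\phi$ of fluxes in $[-K,K]$, let $v_j=u_j^{n-1}-(\phi_{j+}-\phi_{j-})$. Let $\Psi(\phi)$ be the vector of fluxes computed from $m^{n-1}$ and from the projections of the $v_j$ onto $U$. By Brouwer's theorem, some $\phi$ equals the truncation of $\Psi(\phi)$ to $[-K,K]$. We show that the truncation is inactive. By symmetry it suffices to exclude a component of $\Psi$ greater than $K$.

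Such a component has $\phi=K$. So the state on its left, if it belongs to a cell using this flux, has not increased since step $n-1$, and likewise the state on its right has not decreased. Away from $x=0$, monotonicity of $g^{l,r}$ bounds this component by its previous value, a contradiction.

At $x=0$, let $(a,b)$ be the new projected states and $(a',b')$ the old ones. By symmetry assume that $\Psi^l>K$ and $\rho=\Psi^l-\Psi^r\ge0$. Then $a\le a'$, so $L_-(a)\le L_-(a')\le K$ by ($\Phi$1). Hence $\Psi^l\neq L_-(a)$, and ($\Phi$2) gives $m^{n-1}/h+\rho\le0$.

If $\rho>0$, then $m^{n-1}<0$. By ($\Phi$2) at the previous step, $\Psi^l\le L_+(a)\le L_+(a')=\phi^{l,n-1}\le K$, a contradiction.

If $\rho=0$, then also $\Psi^r>K$, so $b\ge b'$ and $R_-(b)\le K$. By ($\Phi$3) and ($\Phi$1), the numbers $F(a,b)$, $L_+(a)$ and $R_+(b)$ all exceed $K$. By monotonicity the same is true at $(a',b')$. Then ($\Phi$3) contradicts the bound at step $n-1$.

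Finally, suppose that $v_j>\max U$. For the projected state $z=\max U$ we have $\phi_{j+}\ge f(z)\ge\phi_{j-}$, where $f$ is the flux on that side. So $v_j\le u_j^{n-1}\le z$, which is absurd. By symmetry, $v_j\in U$.
\end{proof}

\subsection{Convergence without $BV$ or $L^\infty$ estimates}
On $((n-1)h,nh]$ and in cell $j$, put $u^h=u^n_j$ and $\phi^h=\phi^n_{j+}$. Let $m^h$ be the piecewise affine interpolant of $(m^n)$. The next theorem completes the proof of Theorem \ref{t:main}.

\begin{theo}
As $h\to0$, $u^h$ converges in $L^1_{\rm loc}([0,\infty)\times\R)$ to a generalized $\G$-entropy process solution with datum $u_0$, and $m^h$ converges locally uniformly to its interface mass.
\end{theo}

\begin{proof}
We write the estimates for $x>0$; those for $x<0$ are symmetric. For $c\in U^l$ and $d\in U^r$ put
\[
e^{l,n}_c=\one_{\{u^n_{-1}>c\}}\bigl(\phi^{l,n}-f^l(c)\bigr),\qquad
e^{r,n}_d=\one_{\{u^n_1>d\}}\bigl(\phi^{r,n}-f^r(d)\bigr).
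\]
We denote the corresponding step functions of $t$ by $e^{l,h}_c$ and $e^{r,h}_d$.

\underline{Step 1} (compactness). Fix $k\in U$ and let $\chi^n_j=\one_{\{u^n_j>k\}}$. Convexity and \eqref{scheme} give
\begin{equation}\label{cell}
(u_j^n-k)^+-(u_j^{n-1}-k)^++\chi_j^n\bigl(\phi^n_{j+}-f^r(k)\bigr)-\chi_j^n\bigl(\phi^n_{j-}-f^r(k)\bigr)\le0 .
\end{equation}
By the definition of the Godunov flux,
\[
D^n_j(k):=(\chi^n_j-\chi^n_{j+1})\bigl(\phi^n_{j+}-f^r(k)\bigr)\ge0 .
\]
Let $k\ge\esssup u_0$, and sum \eqref{cell} over the cells and the time steps. Using ($\Phi$1) to bound $e^{r,n}_k$, we obtain
\[
\int_0^\infty(u^h(t,x)-k)^+dx\le(t+h)\bigl(\min\{K,R_+(k)\}-f^r(k)\bigr)^+ .
\]
If $U$ is unbounded above, the last factor has lower limit $0$ as $k\to+\infty$. Indeed, either $f^r$ exceeds $K$ at arbitrarily large states, or $R_+$ is finite and $R_+(k)-f^r(k)$ has lower limit $0$. With the symmetric estimates, this shows that $(u^h)$ is equi-integrable on bounded sets. Along a subsequence it generates a Young measure \cite{Ba}, which we represent by a process $\mu$.

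\underline{Step 2} (consistency). Let $0\le\xi\in\D([0,\infty)\times\R)$, and let $\xi^n_j$ be its value at time $nh$ at the left edge of cell $j$. Multiplying \eqref{cell} by $h\xi^n_j$ and summing by parts, we get
\begin{multline}\label{disc}
\iint_{\{x>0\}}\bigl\{(u^h-k)^+\xi_t+\one_{\{u^h>k\}}(\phi^h-f^r(k))\xi_x\bigr\}+\int_0^\infty(u_0-k)^+\xi(0,x)\\
+\int_0^\infty e_k^{r,h}\,\xi(t,0)\ \ge\ h\sum_{n,j}\xi^n_{j+1}D^n_j(k)+o(1).
\end{multline}
The left-hand side is bounded. Since space-time cells have area $h^2$, the step function with values $D^n_j(k)$ tends to $0$ in $L^1_{\rm loc}$.

Fix $\eps>0$ and a compact $U'\subset U$. By uniform continuity there is a finite set $Z\subset U$ with the following property. If $z\in U'$ and $|g^r(z,z')-f^r(z)|>\eps$, then some $k\in Z$ strictly between $z$ and $z'$ has $|f^r(k)-f^r(z)|\le\eps/2$. For $(z,z')=(u^n_j,u^n_{j+1})$ this gives $D^n_j(k)\ge\eps/2$. With Step 1, we conclude that $\phi^h-\ff(x,u^h)\to0$ locally in measure.

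So $(u^h,\phi^h)$ generates the law of $(\mu,\ff(x,\mu))$, and in particular $|\ff(x,\mu)|\le K$. The function $\one_{\{z>k\}}(y-f^r(k))$ is continuous at each point of the graph of $f^r$. We can therefore pass to the limit in \eqref{disc} and in the weak form of \eqref{scheme}. This shows that $\mu$ is a Kruzhkov process.

Concentrating the test functions at $x=0$ in the limit relations gives two further facts. First, the discrete interface fluxes converge weakly-$\star$ to $\phi^{l,r}$, so $m^h\to m$ locally uniformly. Second, any weak-$\star$ limits $e^l_c$, $e^r_d$ of $e^{l,h}_c$, $e^{r,h}_d$ satisfy
\begin{equation}\label{lim}
Q^l(t,c)\ge e^l_c(t),\qquad Q^r(t,d)\le e^r_d(t).
\end{equation}
For infinite $c$ or $d$ these are equalities, by the first fact.

\underline{Step 3} (interface conditions). By ($\Phi$2), for all $c\in U^l$ and $d\in U^r$,
\begin{equation}\label{sat}
\begin{aligned}
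m^n<0&\ \Longrightarrow\ e^{l,n}_c\ge0\ge e^{r,n}_d,\\
m^n>0&\ \Longrightarrow\ e^{l,n}_c-\phi^{l,n}+f^l(c)\ge0\ge e^{r,n}_d-\phi^{r,n}+f^r(d).
\end{aligned}
\end{equation}
Since $m^h\to m$ locally uniformly, \eqref{lim} and \eqref{sat} give (G$_-$) and (G$_+$).

Now let $(c,d)\in\hG$ have level $\sigma$. We claim that
\begin{equation}\label{massineq}
e^{l,n}_c-e^{r,n}_d\ge\frac{(m^n)^+-(m^{n-1})^+}{h}.
\end{equation}
Write $(a,b)=(u^n_{-1},u^n_1)$ and $\rho=\phi^{l,n}-\phi^{r,n}$. By convexity, the right-hand side is at most $0$ if $m^n\le0$, and at most $\rho$ if $m^n\ge0$. So for $m^n\ne0$ the claim follows from \eqref{sat}. For $m^n=0$ we must bound the left-hand side from below by $\min\{0,\rho\}$.
\begin{itemize}
\item If $a>c$ and $b>d$, it equals $\rho$. If $a\le c$ and $b\le d$, it equals $0$.
\item If $a>c$ and $b\le d$, it equals $\phi^{l,n}-\sigma$. Here $L_+(a)$ and $R_+(b)$ are at least $\sigma$, and so is $F(a,b)$ by \eqref{F}. Thus ($\Phi$3) gives $\sigma\le\max\{\phi^{l,n},\phi^{r,n}\}$, which is the required bound.
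\item If $a\le c$ and $b>d$, it equals $\sigma-\phi^{r,n}$. In the same way, $\sigma\ge\min\{\phi^{l,n},\phi^{r,n}\}$.
\end{itemize}
This proves \eqref{massineq}. Its right-hand side converges weakly-$\star$ to $(m^+)'$, which vanishes a.e.\ on $\{m=0\}$. With \eqref{lim}, this gives (G$_0$).

So $\mu$ is a generalized $\G$-entropy process solution. By Section \ref{s:uniq}, it is unique and independent of $\alpha$. Hence the whole family $(u^h)$ converges locally in measure, and by equi-integrability in $L^1_{\rm loc}$.
\end{proof}

\end{document}
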